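\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[centering, heightrounded]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\title[The logarithmic Schr\"odinger equation below $L^2$]{Sharp global well-posedness below $L^2$ for the logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

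\begin{abstract}
We prove that the $L^2$ flow of the logarithmic Schr\"odinger equation on $\R^d$ extends, globally in time and H\"older continuously, to data in $H^s$ for every $s>-1/2$. For $-1/2<s<0$ the extension acts on $H^s+\jb{x}^{-s}L^2$, and solutions are unique in a weighted space-time $L^2$ class. Both the range of $s$ and the weight are optimal. On the torus and on domains of finite measure, the flow has no continuous extension to any Sobolev space of negative order.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

This paper concerns rough initial data for the logarithmic Schr\"odinger equation
\begin{equation}
\label{eq:nls}
i\pt_t u+\Delta u+\lambda u\ln\left(|u|^2\right)=0,\quad u_{\mid t=0}=\varphi,
\end{equation}
where $\lambda\in\R\setminus\{0\}$ and $x\in\Omega$. Here $d\geq1$ is arbitrary, and $\Omega$ is the whole space $\R^d$, the torus $\T^d$, or a domain of $\R^d$ with the Dirichlet condition. The model is due to Bia{\l}ynicki-Birula and Mycielski \cite{BiMy76}. The following results on its Cauchy problem are the closest to ours.
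\begin{itemize}
\setlength{\itemsep}{3pt}
\item Cazenave and Haraux \cite{CaHa80} obtained finite energy solutions for $\lambda>0$, and weak $L^2$ solutions by means of monotone operators. After the work \cite{CaGa18} in weighted spaces, Hayashi and Ozawa \cite{HO} constructed a unique global solution for all data in $H^1_0(\Omega)$.
\item Carles, Hayashi and Ozawa \cite[Theorem~1.1]{CHO} extended this flow to a map $\Phi:L^2(\Omega)\to C(\R,L^2(\Omega))$. The function $\Phi(\varphi)$ solves \eqref{eq:nls} as a distribution and, with $\Phi_t(\varphi)=\Phi(\varphi)(t)$,
\begin{equation}
\label{eq:lip}
\|\Phi_t(\varphi)-\Phi_t(\psi)\|_{L^2}\leq e^{2|\lambda t|}\|\varphi-\psi\|_{L^2}.
\end{equation}
\item Hayashi \cite{Hay} proved uniqueness in $L^\infty((0,T),H^s)$ for $0<s<1$ on $\R^d$ and $\T^d$, and for $s=0$ on $\T$.
\end{itemize}
High regularity is studied in \cite{ChFe}, and $H^1_{\rm loc}$ data which do not vanish at infinity in \cite{CaFe}. We know of no well-posedness result at negative regularity.

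It is asked in \cite{CHO} how much regularity is needed for a reasonable notion of solution. Equation \eqref{eq:nls} has the homogeneity
\begin{equation}
\label{eq:hom}
\Phi_t(z\varphi)=ze^{i\lambda t\ln|z|^2}\Phi_t(\varphi),\quad z\in\C\setminus\{0\},
\end{equation}
and on $\R^d$ it is preserved by translations and by the Galilean boosts
\[
u(t,x)\mapsto e^{i\xi\cdot x-i|\xi|^2t}u(t,x-2t\xi),\quad \xi\in\R^d.
\]
As observed in \cite{CHO}, the latter symmetry points to $s=0$ as the threshold for uniform continuity in $H^s(\R^d)$. We find that $L^2$ is indeed the limit when $\Omega$ has finite measure. On $\R^d$, however, one can go half a derivative lower, provided that the solution is allowed to decay more slowly than an $L^2$ function. For $s<0$, let
\[
L^2_s=\{f:\jb{x}^sf\in L^2(\R^d)\},\qquad \Sigma^s=H^s(\R^d)+L^2_s .
\]
Thus $\Sigma^s$ is the Shubin space dual to $H^{-s}\cap L^2_{-s}$, and $H^s\subset\Sigma^s\subset H^s_{\rm loc}$. Solutions are understood in the sense of distributions; see Remark~\ref{rem:duhamel} for the initial condition. Our main result reads as follows.

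\begin{theorem}
\label{thm:main}
Let $\Omega=\R^d$ and $-1/2<s<0$. Then \eqref{eq:nls} is globally well-posed in $\Sigma^s$. More precisely, $\Phi$ has a unique continuous extension
\[
\Phi:\Sigma^s\to C(\R,\Sigma^s)\cap L^2_{\rm loc}(\R,L^2_s),
\]
and for all $\varphi\in\Sigma^s$ and $T>0$, $\Phi(\varphi)$ is the only solution of \eqref{eq:nls} in $L^2((0,T),L^2_s)$. There is $C_0=C_0(d,s,\lambda)$ such that, for $T>0$ and $0<\alpha<e^{-C_0T}$,
\begin{equation}
\label{eq:holder}
\|\Phi(\varphi)-\Phi(\psi)\|_{C_T(\Sigma^s)\cap L^2_T(L^2_s)}
\lesssim_{T,\alpha}\left(\|\varphi\|_{\Sigma^s}+\|\psi\|_{\Sigma^s}\right)^{1-\alpha}\|\varphi-\psi\|_{\Sigma^s}^{\alpha}
\end{equation}
for all $\varphi,\psi\in\Sigma^s$. If $\varphi-\psi\in L^2$, then \eqref{eq:lip} still holds.
\end{theorem}

Besides $H^s(\R^d)$ with $s>-1/2$, this covers all data in $L^p(\R^d)$ with $|\frac1p-\frac12|<\frac1{2d}$, by the Sobolev and H\"older inequalities. The range of $s$ cannot be enlarged.

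\begin{theorem}
\label{thm:range}
\leavevmode
\begin{enumerate}
\item Assume either that $\Omega=\R^d$ and $s<-1/2$, or that $\Omega$ is $\T^d$ or a domain of finite measure and $s<0$. For every $\varphi\in L^2(\Omega)\setminus\{0\}$ and $T_*>0$, there are $\varphi_n\in L^2(\Omega)$ such that $\varphi_n\to\varphi$ in $H^s(\Omega)$, while $\Phi(\varphi_n)$ does not converge to $\Phi(\varphi)$ in $\mathcal D'((0,T_*)\times\Omega)$.
\item Let $\Omega=\R^d$ and let $T>0$ be small enough. For every $\varphi\in L^2$, there are $\varphi_n\in L^2$ such that $\varphi_n\to\varphi$ in $H^{-1/2}$, while $\Phi_T(\varphi_n)$ is unbounded in $H^{-1/2}_{\rm loc}$.
\end{enumerate}
\end{theorem}

Moreover, neither the space $\Sigma^s$ nor the loss of Lipschitz continuity is due to our method.

\begin{theorem}
\label{thm:target}
Let $\Omega=\R^d$, $-1/2<s<0$, and let $T>0$ be small enough.
\begin{enumerate}
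\item The map $\Phi_T:H^s\to\Sigma^s$ is not Lipschitz continuous on any neighborhood of the origin.
\item For all $\varphi$ in a dense $G_\delta$ subset of $H^s$, $\Phi_T(\varphi)$ lies in none of the spaces $H^r+L^2_{s'}$ with $r\in\R$ and $s'>s$. In particular, it lies in no space $H^r(\R^d)$.
\end{enumerate}
\end{theorem}

Let us comment on these statements and their proofs.
\\[2pt]
\noindent\emph{1.\,The minimal regularity.}
For $s\leq0$, the map $\Phi$ has a continuous extension from $H^s(\Omega)$ to $C_T(H^s_{\rm loc}(\Omega))$ if and only if $s>-1/2$ when $\Omega=\R^d$, and if and only if $s=0$ when $\Omega$ has finite measure. To see where $-1/2$ comes from, note that a wave of frequency $N$ on $\R^d$ which has amplitude one on a fixed ball during a unit time must have length $N$, hence an $H^s$ norm of order $N^{s+1/2}$. We do not decide whether, at $s=-1/2$, continuity survives in a topology weaker than $H^{-1/2}_{\rm loc}$. Nor do we claim that the exponent in \eqref{eq:holder} is the best one.
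\\[2pt]
\noindent\emph{2.\,Local smoothing and a nonlinear commutator.}
The nonlinearity makes sense thanks to the local smoothing effect \cite{CS88,Sj87,Ve88}. The pointwise inequality of \cite{CaHa80} behind \eqref{eq:lip} does not apply to the nonlocal norm of $\Sigma^s$, and we replace it by two facts coming from Banach space theory. The map $f\mapsto f\ln|f|$ is almost additive, as in the work of Kalton and Peck \cite{KP79}. It also almost commutes with operators which are bounded on a range of $L^p$ spaces, as discovered by Rochberg and Weiss \cite{RW83}. We prove the versions that we need, and apply them to a weight integrated along the free flow, in the spirit of \cite{CKS95}. This leads to an Osgood inequality. Local smoothing and arguments of Yudovich type were first used for \eqref{eq:nls} in \cite{Hay}, at nonnegative regularity. Our uniqueness class contains $L^\infty((0,T),L^2(\R^d))$, which is not reached there.
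\\[2pt]
\noindent\emph{3.\,Two mechanisms of instability.}
In Theorem~\ref{thm:range}\,(i), a large oscillating wave makes the phase of the rest of the solution rotate rapidly; compare \cite{CCT} for power nonlinearities. In Theorems~\ref{thm:range}\,(ii) and \ref{thm:target}\,(ii), three waves create the zero frequency by resonance. This idea is taken from \cite{CDS12,CK17}, and the frequencies $1,3,4$ appear in \cite{CK17}. To reach the endpoint, we make the created wave focus at a point.
\\[2pt]
\indent
Sections~\ref{sec:2} and \ref{sec:3} contain the linear and the nonlinear estimates, and Theorem~\ref{thm:main} is deduced from them in Section~\ref{sec:4}. The first parts of Theorems~\ref{thm:range} and \ref{thm:target} are proved in Section~\ref{sec:5}, and the second parts in Section~\ref{sec:6}.

\subsection*{Notation}
We set $g(z)=z\ln(|z|^2)$ with $g(0)=0$, $U(t)=e^{it\Delta}$, $\jb{x}=(1+|x|^2)^{1/2}$, $(f,h)=\int f\bar h$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$. For any real $s$, $\|f\|_{L^2_s}=\|\jb{x}^sf\|_{L^2}$, and a sum of spaces carries the usual infimum norm. We abbreviate $C([-T,T],X)$ and $L^2((-T,T),X)$ to $C_T(X)$ and $L^2_T(X)$. For $s<0$, $H^s(\Omega)$ is the dual of $H_0^{-s}(\Omega)$, where $H^{-s}_0=H^{-s}$ on $\R^d$ and $\T^d$. The relation $A\lesssim B$ means $A\leq CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Sums over $R$ run over $R=1,2,4,8,\dots$ In Sections~\ref{sec:2}--\ref{sec:4}, $\Omega=\R^d$ and $-1/2<s<0$.

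\section{Local smoothing in $\Sigma^s$}
\label{sec:2}

In this section we identify $\Sigma^s$ with the space of data whose free evolution lies in $L^2((0,1),L^2_s)$. Let $\phi(x)=\pi^{-d/4}e^{-|x|^2/2}$ and, for $f\in\Sch'(\R^d)$,
\[
Wf(y,\xi)=(2\pi)^{-d/2}\int f(x)\phi(x-y)e^{-ix\cdot\xi}dx.
\]
We use the standard characterization
\begin{equation}
\label{eq:shubin}
\|f\|_{\Sigma^s}^2\sim\iint(1+|y|+|\xi|)^{2s}|Wf(y,\xi)|^2dyd\xi,
\end{equation}
see \cite[Proposition~11.3.1 and Theorem~11.3.6]{Gr}.

\begin{lemma}
\label{lem:smoothing}
Let $0<\theta<1$. Uniformly in $R\geq1$ and $0<T\leq2$,
\begin{equation}
\label{eq:weighted}
\int_0^T\!\!\int\jb{x/R}^{-\theta}|U(t)f|^2dxdt\lesssim_\theta T\int\jb{x/R}^{-\theta}|f|^2dx.
\end{equation}
Moreover, for $1\leq T\leq2$ and $f\in\Sch'(\R^d)$, with both sides possibly infinite,
\begin{equation}
\label{eq:equiv}
\int_0^T\|U(t)f\|_{L^2_s}^2dt\sim\|f\|_{\Sigma^s}^2 .
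\end{equation}
\end{lemma}

\begin{proof}
Put $m(x)=\jb{x/R}^{-\theta}$ and $\phi_t=U(t)\phi$. For $0\leq t\leq2$, $|\phi_t|^2$ is a centered Gaussian probability density with variance $\sim1$. Hence $m*|\phi_t|^2\sim m$ by Peetre's inequality, uniformly in $R$. By unitarity and Galilean invariance of $U(t)$,
\[
|Wf(y,\xi)|=(2\pi)^{-d/2}\left|\int U(t)f(x)\,\overline{\phi_t(x-y-2t\xi)}\,e^{-ix\cdot\xi}dx\right|.
\]
We take $y+2t\xi$ as a new variable and apply Plancherel's theorem in $\xi$:
\begin{equation}
\label{eq:transport}
\iint m(y+2t\xi)|Wf|^2dyd\xi=\int(m*|\phi_t|^2)|U(t)f|^2dx\sim\int m|U(t)f|^2dx,
\end{equation}
all terms being infinite if $U(t)f\notin L^2_{\rm loc}$. Next, for $a,b\in\R^d$,
\[
\int_0^1\jb{a+tb}^{-\theta}dt\sim(1+|a|+|b|)^{-\theta}.
\]
The lower bound is clear, and so is the upper bound if $|b|\leq(1+|a|)/2$. In the remaining case, use that $|a+tb|\geq|b||t-t_*|$ for some $t_*\in\R$, and that $\theta<1$. Integrating \eqref{eq:transport} in time, we get
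\[
\int_0^T\!\!\int m|U(t)f|^2dxdt\sim T\iint\Bigl(1+\frac{|y|+T|\xi|}{R}\Bigr)^{-\theta}|Wf|^2dyd\xi.
\]
Dropping $T|\xi|$ and using \eqref{eq:transport} at $t=0$ gives \eqref{eq:weighted}. The choice $R=1$, $\theta=-2s$ gives \eqref{eq:equiv}, by \eqref{eq:shubin}.
\end{proof}

Comparing $T=1$ and $T=2$ in \eqref{eq:equiv}, we see that $U(t)$ is uniformly bounded on $\Sigma^s$ for $0\leq t\leq1$. By complex conjugation and the density of $\Sch$, it is a strongly continuous group on $\Sigma^s$.

Now fix a real $\chi_0\in\Sch(\R^d)$ with $\chi_0\geq1$ on the unit ball and $\hat\chi_0$ supported in $\{|\eta|\leq1/8\}$. Let $\chi=\chi_0^2$ and $\chi_R=\chi(\cdot/R)$. For every $\theta>-2s$,
\begin{equation}
\label{eq:dyadic}
\sum_RR^{2s}\chi_R(x)\sim\sum_RR^{2s}\jb{x/R}^{-\theta}\sim\jb{x}^{2s}.
\end{equation}
For $0\leq T\leq2$, we introduce the nonnegative Hermitian form
\[
q_{R,T}(f,h)=\int_0^T\left(\chi_RU(t)f,U(t)h\right)dt .
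\]
For fixed $R$, \eqref{eq:equiv} shows that it is bounded on $\Sigma^r$ for \emph{every} $r\in(-1/2,0)$, uniformly in $T$.

\begin{lemma}
\label{lem:identity}
Let $-1/2<r<0$, $0\leq t\leq T\leq2$, $w_0\in\Sigma^r$, $G\in L^1((0,t),\Sigma^r)$, and
$w(\tau)=U(\tau)w_0-i\int_0^\tau U(\tau-\tau')G(\tau')d\tau'$. Then
\begin{multline}
\label{eq:identity}
\int_0^t\!\!\int\chi_R|w|^2dxd\tau+q_{R,T-t}(w(t),w(t))\\
=q_{R,T}(w_0,w_0)+2\IM\int_0^tq_{R,T-\tau}(G(\tau),w(\tau))d\tau.
\end{multline}
\end{lemma}

\begin{proof}
Suppose first that $w_0\in L^2$ and $G\in L^1((0,t),L^2)$. Then $\tilde w(\tau)=U(-\tau)w(\tau)$ is absolutely continuous in $L^2$, with derivative $-iU(-\tau)G(\tau)$. We obtain \eqref{eq:identity} by differentiating
\[
q_{R,T-\tau}(w(\tau),w(\tau))=\int_\tau^T\left(\chi_RU(t')\tilde w(\tau),U(t')\tilde w(\tau)\right)dt'
\]
in $\tau$. In general, approximate $(w_0,G)$ by such data. The corresponding solutions $w_n$ converge to $w$ in $C([0,t],\Sigma^r)$. Identity \eqref{eq:identity} for $w_n-w_m$ shows that $\chi_0(\cdot/R)w_n$ is a Cauchy sequence in $L^2((0,t)\times\R^d)$, so every term passes to the limit.
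\end{proof}

\section{Estimates for the nonlinearity}
\label{sec:3}

We first check that $g(u)$ is an admissible source term in Lemma~\ref{lem:identity}. From now on we fix $r\in(-1/2,s)$.

\begin{lemma}
\label{lem:meaning}
The map $g:L^2_s\to\Sigma^r$ is continuous, and $\|g(f)\|_{\Sigma^r}\lesssim1+\|f\|_{L^2_s}^2$.
\end{lemma}

\begin{proof}
Let $\delta=-2r/d\in(0,1)$, so that $L^{2/(1+\delta)}\subset H^r$. We claim that
\begin{equation}
\label{eq:majorant}
|g(f)|\lesssim\jb{x}^{-d}+\jb{x}^{s-r}|f|+\left|\jb{x}^sf\right|^{1+\delta}.
\end{equation}
Where $|f|\leq\jb{x}^{-2d}$, use $|g(f)|\lesssim|f|^{1/2}$. Where $\jb{x}^{-2d}\leq|f|\leq\jb{x}^{2/\delta}$, use $|g(f)|\lesssim|f|\ln\jb{x}$. Elsewhere $|g(f)|\lesssim|f|^{1+\delta/2}\leq\jb{x}^{-1}|f|^{1+\delta}$, and $s(1+\delta)\geq-1$. This proves \eqref{eq:majorant}. The first two terms on its right are in $L^2_r$ and the last one is in $L^{2/(1+\delta)}$, whence the bound.

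A convergent sequence in $L^2_s$ has a subsequence which converges a.e.\ and is dominated by an element of $L^2_s$. Continuity thus follows from \eqref{eq:majorant} and dominated convergence in $L^2_r+L^{2/(1+\delta)}$.
\end{proof}

\begin{remark}
\label{rem:duhamel}
Let $u\in L^2((0,T),L^2_s)$ satisfy the equation in $\mathcal D'((0,T)\times\R^d)$. Then $g(u)\in L^1((0,T),\Sigma^r)$. By density we may use the test functions $\eta(t)U(t)\zeta$ with $\eta\in C^\infty_c(0,T)$ and $\zeta\in\Sch$, and we find $\pt_t(U(-t)u)=i\lambda U(-t)g(u)$. Therefore $u\in C([0,T],\Sigma^r)$, so that $u(0)$ is well defined, and Duhamel's formula holds in $\Sigma^r$.
\end{remark}

Next we note that, for $z,w\in\C$,
\begin{equation}
\label{eq:pointwise}
\bigl|g(z+w)-g(z)-2w\ln(|z|+|w|)\bigr|\leq5|w|.
\end{equation}
Indeed, if $|z_2|\leq|z_1|$, then $g(z_1)-g(z_2)-2(z_1-z_2)\ln|z_1|=2z_2\ln|z_1/z_2|$ has modulus at most $2|z_1-z_2|$. In addition, $\max(|z|,|z+w|)$ lies between $(|z|+|w|)/3$ and $|z|+|w|$, and $2+2\ln3\leq5$. This inequality yields the almost additivity of $g$.

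\begin{lemma}
\label{lem:additive}
Let $\|\cdot\|$ be the $L^2$ norm for an arbitrary positive measure. Then
\[
\|g(v+w)-g(v)-g(w)\|\leq9\|w\|\ln\Bigl(e+\frac{\|v\|}{\|w\|}\Bigr),
\]
where the right hand side is read as $0$ if $\|w\|=0$.
\end{lemma}

\begin{proof}
Let $K=e+\|v\|/\|w\|$. By \eqref{eq:pointwise} and the inequality $\ln(1+a)\leq\ln K+a/K$,
\[
|g(v+w)-g(v)-g(w)|\leq5|w|+2|w|\ln\Bigl(1+\frac{|v|}{|w|}\Bigr)\leq(5+2\ln K)|w|+\frac2K|v|.
\]
It remains to take norms, since $\|v\|/K\leq\|w\|$.
\end{proof}

The following commutator estimate is the key to the proof of Theorem~\ref{thm:main}. It has no logarithmic loss, although $g$ does not map $L^2_s$ to itself.

\begin{lemma}
\label{lem:commutator}
For $f\in L^2_s$ and $0\leq T\leq2$,
\[
\sum_RR^{2s}\left|\IM q_{R,T}(g(f),f)\right|\lesssim T\|f\|_{L^2_s}^2 .
\]
\end{lemma}

\begin{proof}
Fix $-2s<\theta'<\theta<1$ and write $q=q_{R,T}$. By \eqref{eq:dyadic}, it is enough to show that, uniformly in $R$,
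\begin{equation}
\label{eq:oneR}
|\IM q(g(f),f)|\lesssim T\int\jb{x/R}^{-\theta'}|f|^2dx.
\end{equation}
For fixed $R$, both sides are continuous on $L^2_s$ by Lemma~\ref{lem:meaning}. We may thus assume that $f$ is a simple function with bounded support.

Fourier inversion and the Galilean invariance give
\[
U(-t)\chi_RU(t)h(x)=(2\pi)^{-d}\int_{|\eta|\leq1/4}\hat\chi(\eta)e^{ix\cdot\eta/R+it|\eta|^2/R^2}h\Bigl(x+\frac{2t\eta}R\Bigr)d\eta.
\]
Consequently $q(h_1,h_2)=0$ if the supports of $h_1$ and $h_2$ are at distance greater than $1$, and
\begin{equation}
\label{eq:Linfty}
|q(h_1,h_2)|\lesssim T\|h_1\|_{L^\infty}\|h_2\|_{L^1}.
\end{equation}
On the other hand, by \eqref{eq:weighted} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:Ltwo}
|q(h_1,h_2)|\lesssim T\|\jb{x/R}^{-\theta/2}h_1\|_{L^2}\|\jb{x/R}^{-\theta/2}h_2\|_{L^2}.
\end{equation}

For $j\in\Z$ and $n\in\Z^d$, let $f_{j,n}$ be equal to $f$ on the set
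\[
\{x\in n+[0,1)^d: e^j\leq|f(x)|<e^{j+1}\},
\]
and to $0$ elsewhere. Only finitely many of these functions are nonzero, and
\[
f=\sum_{j,n}f_{j,n},\qquad g(f)=2\sum_{j,n}jf_{j,n}+f^*,\qquad|f^*|\leq2|f|.
\]
The term $q(f^*,f)$ is controlled by \eqref{eq:Ltwo}. Since $\IM q$ is antisymmetric,
\begin{equation}
\label{eq:antisym}
\IM q(g(f)-f^*,f)=\sum_{j,n}\sum_{l,m}(j-l)\IM q(f_{j,n},f_{l,m}),
\end{equation}
and only the pairs with $|n-m|\lesssim1$ contribute. If $j\leq l$, we have
\[
\|f_{j,n}\|_{L^\infty}\|f_{l,m}\|_{L^1}\leq e^{j+1-l}\|f_{l,m}\|_{L^2}^2,
\]
and the case $j\geq l$ is symmetric. Hence \eqref{eq:Linfty} and \eqref{eq:Ltwo} imply
\[
|q(f_{j,n},f_{l,m})|\lesssim T\min\bigl(\jb{n/R}^{-\theta},e^{-|j-l|}\bigr)\left(\|f_{j,n}\|_{L^2}^2+\|f_{l,m}\|_{L^2}^2\right).
\]
The minimum is at most $\jb{n/R}^{-\theta'}e^{-(1-\theta'/\theta)|j-l|}$, and $\jb{n/R}\sim\jb{m/R}$. So the sum in \eqref{eq:antisym} is bounded by a constant times $T\sum_{j,n}\jb{n/R}^{-\theta'}\|f_{j,n}\|_{L^2}^2$, which proves \eqref{eq:oneR}.
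\end{proof}

\section{The Cauchy problem in $\Sigma^s$}
\label{sec:4}

Existence, uniqueness and continuous dependence all come from one estimate.

\begin{lemma}
\label{lem:difference}
There is $C_0=C_0(d,s,\lambda)$ with the following property. Let $0<T\leq1$, and let $u,v\in L^2((0,T),L^2_s)$ be solutions with $u(0),v(0)\in\Sigma^s$. Set
\[
M=\|u(0)\|_{\Sigma^s}+\|v(0)\|_{\Sigma^s},\qquad D=\|u(0)-v(0)\|_{\Sigma^s}.
\]
Then, for $0<\alpha<e^{-C_0T}$,
\[
\sup_{0\leq t\leq T}\|u(t)-v(t)\|_{\Sigma^s}+\|u-v\|_{L^2((0,T),L^2_s)}\lesssim_{T,\alpha}M^{1-\alpha}D^\alpha .
\]
\end{lemma}

\begin{proof}
By Remark~\ref{rem:duhamel}, Lemma~\ref{lem:identity} applies to $w=u-v$, with
\[
G=-\lambda g(w)-\lambda F,\qquad F=g(v+w)-g(v)-g(w).
\]
Lemma~\ref{lem:additive} shows that $F\in L^2((0,T),L^2_s)$. Put
\[
Y(t)=\int_0^t\|w\|_{L^2_s}^2d\tau,\qquad E(t)=\int_0^t\left(\|w\|_{L^2_s}^2+\|F\|_{L^2_s}\|w\|_{L^2_s}\right)d\tau.
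\]
For $0\leq T'\leq2$ and a.e.\ $\tau$ we have
\[
\sum_RR^{2s}\left|\IM q_{R,T'}(G(\tau),w(\tau))\right|\lesssim T'E'(\tau).
\]
For the term $g(w)$ this is Lemma~\ref{lem:commutator}. For the term $F$ it follows from the Cauchy--Schwarz inequality, \eqref{eq:dyadic}, and \eqref{eq:weighted} with $R=1$ and $\theta=-2s$.

Now multiply \eqref{eq:identity} by $R^{2s}$ and sum over $R$, taking the parameter $T$ of that identity equal first to $t$ and then to $t+1$. Since $\int_0^t(t-\tau)E'(\tau)d\tau=\int_0^tE(\tau)d\tau$, \eqref{eq:dyadic} and \eqref{eq:equiv} yield
\begin{equation}
\label{eq:two}
Y(t)\lesssim D^2+\int_0^tE(\tau)d\tau,\qquad\|w(t)\|_{\Sigma^s}^2\lesssim D^2+E(t).
\end{equation}

If $v=0$, then $F=0$ and $E=Y$, so Gronwall's lemma gives $Y(T)\lesssim\|u(0)\|_{\Sigma^s}^2$. In the general case, we conclude that the norms of $u$ and $v$ in $L^2((0,T),L^2_s)$ are $O(M)$. We may assume $M>0$, and we fix $K\sim M^2$ such that $Y(T)\leq K/e$. By Lemma~\ref{lem:additive} for the measure $\jb{x}^{2s}dxd\tau$ on $(0,t)\times\R^d$,
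\begin{equation}
\label{eq:E}
E(t)\lesssim\omega(Y(t)),\qquad\text{where }\omega(y)=y\ln(K/y).
\end{equation}
Note that $\omega$ is increasing on $[0,K/e]$. For a suitable $C_0$ and any $\eps>0$, we thus have
\[
Y(t)\leq Z(t):=\min\Bigl(\frac Ke,\ \eps+C_0D^2+C_0\int_0^t\omega(Y(\tau))d\tau\Bigr),
\]
and $Z'\leq C_0\,\omega(Z)$ a.e. Hence $\ln(K/Z(t))\geq e^{-C_0t}\ln(K/Z(0))$. Letting $\eps\to0$, we obtain
\[
Y(T)\lesssim M^2(D/M)^{2e^{-C_0T}}.
\]
Finally, $D\leq M$ and $\omega(y)\lesssim_\beta K(y/K)^\beta$ for every $\beta\in(0,1)$. The bound on $\|w(t)\|_{\Sigma^s}$ therefore follows from \eqref{eq:E} and the second inequality in \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For data in $L^2$, Lemma~\ref{lem:difference} applies to the solutions given by $\Phi$ on any time interval of length at most one. With $v=0$, it shows that the $\Sigma^s$ norm grows at most by a fixed factor on such an interval. When we iterate the lemma, the H\"older exponents multiply. Together with the symmetry $u(t)\mapsto\bar u(-t)$, this gives \eqref{eq:holder} for $\varphi,\psi\in L^2$.

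Since $L^2$ is dense in $\Sigma^s$, $\Phi$ has a unique continuous extension, and this extension satisfies \eqref{eq:holder}. If $\varphi_n\in L^2$ tends to $\varphi$ in $\Sigma^s$, then $\Phi(\varphi_n)\to\Phi(\varphi)$ in $L^2_{\rm loc}(\R\times\R^d)$. Hence $g(\Phi(\varphi_n))\to g(\Phi(\varphi))$ in $L^1_{\rm loc}$, and $\Phi(\varphi)$ solves \eqref{eq:nls}. Any other solution in $L^2((0,T),L^2_s)$ agrees with $\Phi(\varphi)$, by Lemma~\ref{lem:difference} with $D=0$ on successive intervals. Lastly, if $\varphi-\psi\in L^2$, we apply \eqref{eq:lip} to $\varphi_n$ and $\varphi_n+\psi-\varphi$, and use the weak lower semicontinuity of the $L^2$ norm.
\end{proof}

\begin{remark}[Half space]
By uniqueness, $\Phi$ preserves oddness in $x_d$. The odd extension is bounded from $H^s(\R^d_+)$ to $H^s(\R^d)$ for $|s|<1/2$. Hence the Dirichlet flow on $\R^d_+$ also extends continuously to data in $H^s(\R^d_+)$, $-1/2<s<0$, with \eqref{eq:holder} for the odd extensions.
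\end{remark}

\section{Failure of continuity and of Lipschitz continuity}
\label{sec:5}

Our counterexamples rely on the following variant of \eqref{eq:lip}, which is valid for every $\Omega$.

\begin{lemma}
\label{lem:stability}
Let $v\in C([0,T],H^1_0(\Omega))$ be such that $i\pt_tv+\Delta v$ and $g(v)$ belong to $L^1((0,T),L^2)$, and set $\rho=i\pt_tv+\Delta v+\lambda g(v)$. Then, for $0\leq t\leq T$,
\[
\|\Phi_t(v(0))-v(t)\|_{L^2}\leq e^{2|\lambda|t}\int_0^t\|\rho(\tau)\|_{L^2}d\tau.
\]
\end{lemma}

\begin{proof}
Let $u^\eps\in C(\R,H^1_0)$ be the solution with datum $v(0)$ of the equation in which $g$ is replaced by $g_\eps(z)=2z\ln(|z|+\eps)$, $0<\eps\leq1$. We recall from \cite{HO} and \cite[Section~2]{CHO} that $u^\eps\to\Phi(v(0))$ in $C_T(L^2_{\rm loc})$ as $\eps\to0$, and that
\[
\bigl|\IM\bigl[(g_\eps(z_1)-g_\eps(z_2))(\overline{z_1-z_2})\bigr]\bigr|\leq2|z_1-z_2|^2.
\]
With $\rho_\eps=\rho+\lambda(g_\eps(v)-g(v))$, we deduce that
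\[
\frac d{dt}\|u^\eps-v\|_{L^2}^2\leq4|\lambda|\|u^\eps-v\|_{L^2}^2+2\|\rho_\eps\|_{L^2}\|u^\eps-v\|_{L^2}.
\]
Since $|g_\eps(v)|\leq|g(v)|+2|v|$, we have $\rho_\eps\to\rho$ in $L^1((0,T),L^2)$. The lemmas of Gronwall and Fatou conclude the proof.
\end{proof}

We also need the Gaussian solutions of \cite{BiMy76}. On $\R^d$, the function
\begin{equation}
\label{eq:gauss}
v(t,x)=\exp\Bigl(c(t)-\frac12\sum_{j=1}^d\beta_j(t)x_j^2\Bigr)
\end{equation}
is a solution provided that $i\dot\beta_j=2\beta_j^2-2\lambda\RE\beta_j$ and $i\dot c=\sum_j\beta_j-2\lambda\RE c$. We always take $c(0)=0$ and $\beta_j(0)\in(0,1]$. As long as $|\beta_j|\leq3/2$ we have $|\dot\beta_j|\leq(3+2|\lambda|)|\beta_j|$. So there is $t_1=t_1(d,\lambda)>0$ such that
\begin{equation}
\label{eq:gaussbounds}
|\beta_j(t)-\beta_j(0)|\leq\beta_j(0)/2,\qquad|c(t)|\leq1\qquad\text{for }0\leq t\leq t_1.
\end{equation}

We now construct solutions which are small in $H^s$ at time zero, but not small in measure afterwards.

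\begin{lemma}
\label{lem:background}
Let $\Omega$ and $s$ be as in Theorem~\ref{thm:range}\,\textup{(i)}, and let $B$ be a ball with $\bar B\subset\Omega$. There is $C>0$ such that, for every small $T>0$, one can find $\psi_n\in L^2(\Omega)$ with the following properties: $\psi_n\to0$ in $H^s(\Omega)$, the sequence $v_n=\Phi(\psi_n)$ is bounded in $L^2(Q)$, where $Q=(0,T)\times B$, and the sets
\[
\mathcal N_n=\{(t,x)\in Q:|v_n(t,x)|\leq\sqrt T\}
\]
have measure at most $CT^2$.
\end{lemma}

\begin{proof}
Let first $\Omega=\R^d$. Take $v$ as in \eqref{eq:gauss} with $\beta_1(0)=n^{-2}$ and $\beta_j(0)=1$ for $j\geq2$, and set
\[
v_n(t,x)=e^{inx_1-in^2t}v(t,x_1-2nt,x_2,\dots,x_d).
\]
Then $\|v_n(0)\|_{H^s}\lesssim n^{s+1/2}\to0$. By \eqref{eq:gaussbounds}, $|v_n|\sim1$ on $(0,t_1)\times B$, uniformly in $n$. Thus $\mathcal N_n$ is empty when $T$ is small.

Now let $\Omega$ have finite measure. Let $(e_j)_{j\geq1}$ be an orthonormal basis of eigenfunctions, $-\Delta e_j=\mu_je_j$, and let $p_h(x)=\sum_je^{-h\mu_j}|e_j(x)|^2$ be the diagonal of the heat kernel. For small $h$, we have $p_h\lesssim h^{-d/2}$ on $\Omega$ and $p_h\gtrsim h^{-d/2}$ on $B$. This is explicit on $\T^d$. For a domain, it follows from the monotonicity of Dirichlet heat kernels (see \cite{Dav}), by comparison with $\R^d$ and with the ball of center $x$ and radius $\sqrt h$. With independent standard complex Gaussian variables $\gamma_j$ and $h=1/n$, define the free solution
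\[
\ell_n(t,x)=h^{d/4}\sum_j\gamma_je^{-h\mu_j/2-it\mu_j}e_j(x).
\]
It belongs almost surely to $C(\R,H^1_0)$, and $\ell_n(t,x)$ is a complex Gaussian variable of variance $h^{d/2}p_h(x)$. Therefore the four bounds
\begin{gather*}
\|\ell_n(0)\|_{L^4}^4\lesssim1,\qquad\sum_jj^{-2}|(\ell_n(0),e_j)|^2\lesssim h^{d/2},\\
\int_0^T\|g(\ell_n)\|_{L^2}dt\lesssim T,\qquad\bigl|\{(t,x)\in Q:|\ell_n|\leq2\sqrt T\}\bigr|\lesssim T^2
\end{gather*}
hold in expectation, for large $n$. By Markov's inequality, we can fix a realization for which all of them hold, with constants five times larger. Set $\psi_n=\ell_n(0)$.

The first two bounds give $\psi_n\rightharpoonup0$ in $L^4(\Omega)$. The embedding $H^{-s}_0(\Omega)\subset L^{4/3}(\Omega)$ is compact: apply Rellich's theorem on a large compact subset, and H\"older's inequality on its complement, which has small measure. Hence $\psi_n\to0$ in $H^s(\Omega)$. By \eqref{eq:lip}, $v_n$ is bounded in $C_T(L^2)$. The third bound and Lemma~\ref{lem:stability} give $\|v_n(t)-\ell_n(t)\|_{L^2}\lesssim T$ on $[0,T]$. So the subset of $Q$ where $|v_n-\ell_n|\geq\sqrt T$ has measure $O(T^2)$, and the fourth bound completes the proof.
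\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}\,\textup{(i)}]
Suppose that the conclusion fails for some $\varphi\neq0$ and $T_*>0$. Since $\Phi$ is odd, it also fails for $-\varphi$. Choose a ball $B$ with $\bar B\subset\Omega$, a function $\zeta\in C^\infty_c(B)$ with $(\varphi,\zeta)=1$, and a real $\eta\in C_c^\infty(0,1)$ with integral one. For a small $T<\min(1,T_*)$, let $\Theta(t,x)=\eta(t/T)\zeta(x)$, and take $\psi_n$ from Lemma~\ref{lem:background}. Pick $A_n\geq2$ such that $A_n\to\infty$ and $A_n\psi_n\to0$ in $H^s$, and set
\[
V_n=\Phi(A_n\psi_n),\qquad w_n^\pm=\Phi(A_n\psi_n\pm\varphi)-V_n.
\]
By our assumption,
\begin{equation}
\label{eq:limit}
\lim_{n\to\infty}\iint(w_n^+-w_n^-)\bar\Theta=2\iint\Phi(\varphi)\bar\Theta=2T+o(T)\quad\text{as }T\to0.
\end{equation}

Let $w_n$ stand for $w_n^+$ or $w_n^-$. We have $|V_n|=A_n|v_n|$ by \eqref{eq:hom}, and $\|w_n(t)\|_{L^2}\leq e^{2|\lambda|}\|\varphi\|_{L^2}$ on $[0,T]$ by \eqref{eq:lip}. The equation
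\[
\lambda\left(g(V_n+w_n)-g(V_n)\right)=-(i\pt_t+\Delta)w_n
\]
shows that its left hand side, tested against $\Theta$, is bounded in $n$. Using \eqref{eq:pointwise} and dividing by $\ln A_n$, we get
\[
\lim_{n\to\infty}\iint m_nw_n\bar\Theta=0,\qquad\text{where }m_n=\frac{\ln(A_n|v_n|+|w_n|)}{\ln A_n}.
\]
On $Q\setminus\mathcal N_n$ we have $\frac12\ln T\leq(m_n-1)\ln A_n\leq|v_n|+|w_n|$, so the $L^1$ norm of $(m_n-1)w_n$ on this set tends to zero. On $\mathcal N_n$ we have $\ln|w_n|\leq m_n\ln A_n\leq\ln A_n+|w_n|$, and hence
\[
|m_nw_n|\leq|w_n|+\frac{1+|w_n|^2}{\ln A_n}.
\]
It follows that
\[
\limsup_{n\to\infty}\Bigl|\iint w_n\bar\Theta\Bigr|\leq2\|\Theta\|_{L^\infty}\limsup_{n\to\infty}|\mathcal N_n|^{1/2}\|w_n\|_{L^2(Q)}\lesssim T^{3/2},
\]
with a constant independent of $T$. For small $T$ this contradicts \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}\,\textup{(i)}]
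We let a distant Gaussian accelerate a small perturbation. Let $v$ be given by \eqref{eq:gauss} with $\beta_j=\beta$ for all $j$ and $\beta(0)=1$. Its $L^2$ norm is a constant $m$. Let $y$ solve
\[
\ddot y=-4\lambda(\RE\beta)y,\qquad y(T)=1,\quad\dot y(T)=0.
\]
We take $T\leq t_1$ so small that $y>0$ on $[0,T]$ and $6|\lambda|Te^{2|\lambda|T}\leq1/2$. Then $\dot y(0)=4\lambda\int_0^T(\RE\beta)y\,dt\neq0$. Let $L>0$ and $\mathbf e=(1,0,\dots,0)$. A direct computation shows that, for a suitable real function $\kappa_L$ with $\kappa_L(T)=0$,
\[
w(t,x)=e^{iL\dot y(t)x_1/2+i\kappa_L(t)}v(t,x-Ly(t)\mathbf e)
\]
solves the linear equation $i\pt_tw+\Delta w+\lambda w\ln(|v|^2)=0$. By \eqref{eq:pointwise}, the error $\rho$ associated with $v+\eps w$ in Lemma~\ref{lem:stability} satisfies
\[
|\rho|\leq|\lambda|\eps|w|\bigl(5+2\ln(1+\eps|w|/|v|)\bigr).
\]
Since $\ln(1+|w|/|v|)\lesssim_L\jb{x}$, dominated convergence gives $\|\rho\|_{L^1((0,T),L^2)}\leq6|\lambda|T\eps m$ for some small $\eps=\eps(L)>0$. Thus
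\[
\bigl\|\Phi_T(v(0)+\eps w(0))-\Phi_T(v(0))-\eps v(T,\cdot-L\mathbf e)\bigr\|_{L^2}\leq\eps m/2.
\]
Let $\varphi_L$ and $\psi_L$ be the functions $v(0)+\eps w(0)$ and $v(0)$, evaluated at $x+L\mathbf e$. Pairing with the fixed Schwartz function $v(T)$, we see that $\|\Phi_T(\varphi_L)-\Phi_T(\psi_L)\|_{\Sigma^s}\gtrsim\eps$, uniformly in $L$. On the other hand,
\[
\eps^{-1}\|\varphi_L-\psi_L\|_{H^s}=\|e^{iL\dot y(0)x_1/2}v(0)\|_{H^s}\to0\quad\text{as }L\to\infty.
\]
By \eqref{eq:hom}, both data can be multiplied by an arbitrarily small constant without changing the ratio of these two distances.
\end{proof}

\section{Norm inflation}
\label{sec:6}

If $u$ solves \eqref{eq:nls} on $\R^d$, then $u(Tt,\sqrt Tx)$ solves it with $\lambda T$ in place of $\lambda$. For the remaining statements we may therefore take $T=1$ and $|\lambda|$ small. We begin with $d=1$. For $\mu\in\{0,1\}$, define
\[
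S(t)f=U(t)\bigl(e^{-i\mu x^2/4}f\bigr),\qquad\Psi(f)=S(1)^{-1}\Phi_1(S(0)f).
\]
By \eqref{eq:lip}, $\Psi$ is Lipschitz continuous on $L^2(\R)$. It also commutes with translations. Indeed, conjugation by $S(0)$ turns a translation into a product $J$ of a translation, a modulation and a constant phase, and the symmetries of \eqref{eq:nls} give $\Phi_1(J\varphi)=U(1)JU(-1)\Phi_1(\varphi)$.

\begin{lemma}
\label{lem:resonance}
There are $a_1,a_3,a_4\in C^\infty_c(-1,1)$ and $\lambda_0>0$ with the following property. Let $0<|\lambda|\leq\lambda_0$, $\mu\in\{0,1\}$, and, for integers $N\geq1$,
\[
f_N(x)=\sum_{k\in\{1,3,4\}}a_k(x/N)e^{ikNx},\qquad F_N(z)=\Psi(f_N)(Nz).
\]
Then a subsequence of $F_N$ converges weakly in $L^2(\R)$ to a function $F\in H^1(\R)$ which does not vanish identically on $(-1/2,1/2)$.
\end{lemma}

\begin{proof}
In this proof, constants are independent of $N$ and of $\lambda\in[-1,1]$.

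\emph{Step 1: the resonant coefficient.} For $\vartheta\in[0,2\pi]^2$, let $E_k=e^{i(k\vartheta_1-k^2\vartheta_2)}$, and set
\[
\Gamma(b_1,b_3,b_4)=\frac1{4\pi^2}\int_{[0,2\pi]^2}g(b_1E_1+b_3E_3+b_4E_4)d\vartheta.
\]
The characters $X=E_1/E_3$ and $Y=E_4/E_3$ are independent, and the relation $E_1^2E_4=E_3^2$ means that $E_3=X^{-2}Y^{-1}$. Hence $\Gamma$ is the coefficient of $X^2Y$ in the Fourier series of $g(b_3+b_1X+b_4Y)$. In particular, $\Gamma=0$ if $b_1b_4=0$. In the Taylor series of
\[
g(1+w)=(1+w)\left(\ln(1+w)+\ln(1+\bar w)\right),\qquad w=b_1X+b_4Y,
\]
only the monomials $w^j\bar w^l$ with $j-l=3$ contribute to this coefficient. The first one is $-w^3/6$, so
\[
\Gamma(b_1,1,b_4)=-\tfrac12b_1^2b_4+O\left((|b_1|+|b_4|)^4\right).
\]
Fix $0\leq\zeta\in C^\infty_c(-1/2,1/2)$ with $\zeta(0)>0$. Take $a_3=1$ on $[-1/2,1/2]$, and $a_1=a_4=\eps\zeta$. For $0\leq t<1$, put $b=1-\mu t$ and $\tau=t/b$. If $a_1(z-2\tau)a_4(z-8\tau)\neq0$, then $a_3(z-6\tau)=1$. Therefore
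\begin{align*}
I&:=\int_0^1\!\!\int\Gamma\bigl(a_1(z-2\tau),a_3(z-6\tau),a_4(z-8\tau)\bigr)\zeta(z)dzdt\\
&=-\frac{\eps^3}2\int_0^1\!\!\int\zeta(z-2\tau)^2\zeta(z-8\tau)\zeta(z)dzdt+O(\eps^4).
\end{align*}
We fix $\eps>0$ such that $I\neq0$ for both values of $\mu$.

\emph{Step 2: regularity of the limit.} The sequence $F_N$ is bounded in $L^2$, so it has a weak limit $F$ along a subsequence. Since $\Psi$ is Lipschitz and commutes with translations, for $h\in2\pi N^{-2}\Z$ we have
\[
\|F_N(\cdot-h)-F_N\|_{L^2}\leq e^{2|\lambda|}\sum_k\|a_k(\cdot-h)-a_k\|_{L^2}\lesssim|h|.
\]
Every real number is a limit of such $h$ as $N\to\infty$. Thus $\|F(\cdot-h)-F\|_{L^2}\lesssim|h|$ for all $h$, and $F\in H^1(\R)$.

\emph{Step 3: the limit is not zero.} Consider the lens transform
\[
(\mathcal L_tV)(x)=b^{-1/2}e^{-i\mu x^2/(4b)}V\Bigl(\frac x{Nb}\Bigr),\quad0\leq t<1.
\]
The operator $N^{-1/2}\mathcal L_t$ is unitary, and
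\[
g(\mathcal L_tV)=\mathcal L_t(g(V)-V\ln b),\qquad S(t)\bigl[V(\cdot/N)\bigr]=\mathcal L_tU(\tau/N^2)V.
\]
Write $\Phi_t(S(0)f_N)=\mathcal L_tV_N(t)$ and $S(t)f_N=\mathcal L_tV^0_N(t)$, so that
\[
V_N^0(t,z)=\sum_ke^{iN^2(kz-k^2\tau)}\bigl(U(\tau/N^2)a_k\bigr)(z-2k\tau).
\]
Let also $Z_N(t)=U(\tau/N^2)\zeta$. For $a\in\Sch(\R)$ we have $\|U(t)a\|_{L^\infty}\lesssim1$ and $\|U(t)a\|_{L^1}\lesssim\jb{t}^{1/2}$. Hence $V^0_N$ and $Z_N$ are $O(1)$ in $L^2\cap L^\infty$, and $O(b^{-1/2})$ in $L^1$. In particular $|g(V_N^0)|\lesssim|V_N^0|^{1/2}$, and
\[
\|g(V_N^0)\|_{L^2}+\|Z_N\|_{L^{4/3}}+|\ln b|\lesssim b^{-1/4},
\]
which is integrable on $(0,1)$. Lemma~\ref{lem:stability}, applied to $S(t)f_N$, now gives
\begin{equation}
\label{eq:close}
\|V_N(t)-V_N^0(t)\|_{L^2}\lesssim|\lambda|,\quad0\leq t<1.
\end{equation}

The product $(V_N^0,Z_N)$ does not depend on $t$, and it tends to $0$ as $N\to\infty$. Testing Duhamel's formula against $S(t)[\zeta(\cdot/N)]$, we thus find
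\[
(F_N,\zeta)=o(1)+i\lambda\int_0^1\bigl(g(V_N)-V_N\ln b,Z_N\bigr)dt.
\]
By \eqref{eq:pointwise}, $|g(z+w)-g(z)|\lesssim|w|^{1/2}+(|z|+|w|)|w|$. Using this with \eqref{eq:close}, H\"older's inequality and the bounds on $Z_N$ in $L^{4/3}$, $L^2$ and $L^\infty$, we obtain
\[
(F_N,\zeta)=o(1)+i\lambda\int_0^1\bigl(g(V_N^0),Z_N\bigr)dt+O(|\lambda|^{3/2}).
\]
We claim that the last integral tends to $I$. Its integrand is $O(b^{-1/4})$, so it suffices to consider $t\leq1-\delta$ for a fixed $\delta>0$. There $\tau$ is bounded, and replacing $U(\tau/N^2)$ by the identity costs $o(1)$. What remains is the integral in $(t,z)$ of the continuous function
\[
g\Bigl(\sum_ka_k(z-2k\tau)E_k(\vartheta)\Bigr)\zeta(z),
\]
evaluated at $\vartheta=(N^2z,N^2\tau)$. We approximate it uniformly by trigonometric polynomials in $\vartheta$. By the Riemann--Lebesgue lemma in the variables $(z,\tau)$, only the mean in $\vartheta$ survives in the limit, which proves the claim. Hence $(F,\zeta)=i\lambda I+O(|\lambda|^{3/2})$, and this is nonzero if $0<|\lambda|\leq\lambda_0$ with $\lambda_0$ small.
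\end{proof}

Below, $N$ runs along the subsequence of Lemma~\ref{lem:resonance}. Examples on the line are carried over to $d\geq2$ by the tensorization property of \cite{BiMy76}. Let $G$ be an $H^1$ solution on $\R^{d-1}$ with $0\neq G(1)\in C_c^\infty$. For $\psi\in H^1(\R)$, the function $\Phi(\psi)\otimes G$ is an $H^1$ solution on $\R^d$, so it equals $\Phi(\psi\otimes G(0))$. Moreover, $\|\psi\otimes G(0)\|_{H^s}\lesssim\|\psi\|_{H^s}$ for $s\leq0$. Integration against $\overline{G(1)}$ in the last $d-1$ variables maps each of $H^r$, $H^r_{\rm loc}$ and $L^2_{s'}$ continuously to the same space on $\R$, so lower bounds on $\Phi_1(\psi)$ are preserved.

\begin{proof}[Proof of Theorem~\ref{thm:range}\,\textup{(ii)}]
Let $d=1$ and $\mu=1$. The function $F$ is continuous, and $F(z_0)\neq0$ for some $|z_0|<1/2$. Replacing $f_N$ by $f_N(\cdot+Nz_0)$, we may assume that $F(0)\neq0$, with $f_N$ now supported in $\{|x|\leq3N/2\}$. On this set, the three phases $kNx-x^2/4$ of $\psi_N=S(0)f_N$ have derivative at least $N/4$. One integration by parts gives $\|\psi_N\|_{H^{-1}}\lesssim N^{-1/2}$. As $\|\psi_N\|_{L^2}\lesssim N^{1/2}$, the sequence $\psi_N$ is bounded in $H^{-1/2}$.

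Let $\eta\in C^\infty_c(\R)$ be equal to $1$ on $[-1,1]$. We claim that $\|\eta\Phi_1(\psi_N)\|_{H^{-1/2}}\to\infty$. Given $h\in\Sch(\R)$ with $\hat h\in C_c^\infty$, the formula for the kernel of $U(1)$ shows that
\[
h_N(x):=S(1)\bigl[N^{-1}h(\cdot/N)\bigr](x)=(4\pi i)^{-1/2}e^{ix^2/4}\hat h(Nx/2).
\]
For large $N$ this function is supported in $[-1,1]$. Since the $\dot H^{1/2}(\R)$ norm is scale invariant,
\[
\limsup_{N\to\infty}\|h_N\|_{H^{1/2}}\lesssim\|\hat h\|_{\dot H^{1/2}}\sim\||z|^{1/2}h\|_{L^2}.
\]
Furthermore $(\Phi_1(\psi_N),h_N)=(F_N,h)\to(F,h)$. If the claim were false, we would get
\[
|(F,h)|\lesssim\||z|^{1/2}h\|_{L^2}
\]
for all such $h$, and by density for all $h\in L^2_{1/2}$. Take $h(z)=1/z$ on $(\delta^2,\delta)$ and $h=0$ elsewhere. As $\delta\to0$, the left hand side is $(|F(0)|+o(1))|\ln\delta|$, while the right hand side is $|\ln\delta|^{1/2}$. This contradiction proves the claim.

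Choose $\eps_N\to0$ slowly enough. By \eqref{eq:hom}, $\eps_N\psi_N\to0$ in $H^{-1/2}$, while $\Phi_1(\eps_N\psi_N)$ is unbounded in $H^{-1/2}_{\rm loc}$. Tensorization gives such a sequence in every dimension. Finally, for $\varphi\in L^2$, the difference $\Phi_1(\varphi+\eps_N\psi_N)-\Phi_1(\eps_N\psi_N)$ is bounded in $L^2$ by \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}\,\textup{(ii)}]
Let $\mathcal X=H^r+L^2_{s'}$ with $r\leq0$ and $s<s'\leq0$. Take first $d=1$ and $\mu=0$, and choose $\zeta\in C_c^\infty$ with $(F,\zeta)\neq0$. The function $\zeta_N=(U(N^{-2})\zeta)(\cdot/N)$ has norm $O(N^{1/2-s'})$ in $H^{-r}\cap L^2_{-s'}$, and $(\Phi_1(f_N),\zeta_N)=N(F_N,\zeta)$. So, for large $N$,
\[
\|\Phi_1(f_N)\|_{\mathcal X}\gtrsim N^{1/2+s'},\qquad\text{whereas}\quad\|f_N\|_{H^s}\lesssim N^{1/2+s}.
\]
By \eqref{eq:hom}, $\psi_N=N^{-(1+s+s')/2}f_N$ tends to $0$ in $H^s$, and $\|\Phi_1(\psi_N)\|_{\mathcal X}\to\infty$. Tensorization gives such a sequence for every $d$. By \eqref{eq:lip}, $\|\Phi_1(\varphi+\psi_N)\|_{\mathcal X}\to\infty$ for all $\varphi\in L^2$.

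We conclude with a Baire argument, as in \cite{ST20}. For $m\geq1$, the set
\[
\{\varphi\in H^s:\Phi_1(\varphi)\in\mathcal X,\ \|\Phi_1(\varphi)\|_{\mathcal X}\leq m\}
\]
is closed in $H^s$, by Theorem~\ref{thm:main} and the weak compactness of the balls of $\mathcal X$. Since $L^2$ is dense in $H^s$, we have just shown that it has empty interior. The complement of the union of these sets, over integers $m\geq1$, $r\leq0$ and rationals $s'\in(s,0]$, is the required dense $G_\delta$ set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BiMy76}
I.~Bia{\l}ynicki-Birula and J.~Mycielski, \emph{Nonlinear wave mechanics}, Ann. Physics \textbf{100} (1976), 62--93.

\bibitem{CDS12}
R.~Carles, E.~Dumas, and C.~Sparber, \emph{Geometric optics and instability for NLS and Davey--Stewartson models}, J. Eur. Math. Soc. \textbf{14} (2012), 1885--1921.

\bibitem{CaFe}
R.~Carles and G.~Ferriere, \emph{Logarithmic Gross--Pitaevskii equation}, arXiv:2209.14621.

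\bibitem{CaGa18}
R.~Carles and I.~Gallagher, \emph{Universal dynamics for the defocusing logarithmic Schr\"odinger equation}, Duke Math. J. \textbf{167} (2018), 1761--1801.

\bibitem{CHO}
R.~Carles, M.~Hayashi, and T.~Ozawa, \emph{Low regularity solutions to the logarithmic Schr\"odinger equation}, arXiv:2311.01801.

\bibitem{CK17}
R.~Carles and T.~Kappeler, \emph{Norm-inflation for periodic NLS equations in negative Sobolev spaces}, arXiv:1507.04218.

\bibitem{CaHa80}
T.~Cazenave and A.~Haraux, \emph{\'Equations d'\'evolution avec non lin\'earit\'e logarithmique}, Ann. Fac. Sci. Toulouse Math. (5) \textbf{2} (1980), 21--51.

\bibitem{ChFe}
Q.~Chauleur and G.~Ferriere, \emph{On the propagation of high regularity for the logarithmic Schr\"odinger equation}, arXiv:2505.10916.

\bibitem{CCT}
M.~Christ, J.~Colliander, and T.~Tao, \emph{Instability of the periodic nonlinear Schr\"odinger equation}, arXiv:math/0311227.

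\bibitem{CS88}
P.~Constantin and J.-C.~Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. \textbf{1} (1988), 413--439.

\bibitem{CKS95}
W.~Craig, T.~Kappeler, and W.~Strauss, \emph{Microlocal dispersive smoothing for the Schr\"odinger equation}, Comm. Pure Appl. Math. \textbf{48} (1995), 769--860.

\bibitem{Dav}
E.~B.~Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{Gr}
K.~Gr\"ochenig, \emph{Foundations of time-frequency analysis}, Birkh\"auser, Boston, 2001.

\bibitem{Hay}
M.~Hayashi, \emph{Uniqueness of solutions for the logarithmic Schr\"odinger equation}, arXiv:2503.20531.

\bibitem{HO}
M.~Hayashi and T.~Ozawa, \emph{The Cauchy problem for the logarithmic Schr\"odinger equation revisited}, arXiv:2309.01695.

\bibitem{KP79}
N.~J.~Kalton and N.~T.~Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. \textbf{255} (1979), 1--30.

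\bibitem{RW83}
R.~Rochberg and G.~Weiss, \emph{Derivatives of analytic families of Banach spaces}, Ann. of Math. (2) \textbf{118} (1983), 315--347.

\bibitem{Sj87}
P.~Sj\"olin, \emph{Regularity of solutions to the Schr\"odinger equation}, Duke Math. J. \textbf{55} (1987), 699--715.

\bibitem{ST20}
C.~Sun and N.~Tzvetkov, \emph{Concerning the pathological set in the context of probabilistic well-posedness}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 989--999.

\bibitem{Ve88}
L.~Vega, \emph{Schr\"odinger equations: pointwise convergence to the initial data}, Proc. Amer. Math. Soc. \textbf{102} (1988), 874--878.

\end{thebibliography}

\end{document}
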